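\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\leq}{\leqslant}
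\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The fusion number conjecture for blocks with an abelian defect group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sambale attached to each block $B$ of a finite group a rational number
$\gamma(B)$ that can be read off from the character table. He conjectured that
$\gamma(B) \geq 1$, with equality exactly when $B$ is nilpotent. We disprove this
conjecture at every prime by a local count involving the fusion system and the
K\"ulshammer--Puig class. In fact, the fusion numbers of $p$-blocks with a normal
elementary abelian defect group are dense in the positive real numbers. Using
Alperin's weight conjecture, we also show that Sambale's conjecture holds for
blocks with an abelian defect group and trivial K\"ulshammer--Puig class, and so
for principal blocks of groups with abelian Sylow $p$-subgroups.
\end{abstract}

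\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. A
block $B$ of a finite group algebra $kG$ has a fusion system $\F$ on a defect
group $S$, and a compatible family $\alpha$ of K\"ulshammer--Puig classes. Kessar,
Linckelmann, Lynd and Semeraro \cite{KLLS19,KLLS25} study the pair $(\F,\alpha)$
in its own right. They replace a numerical invariant of $B$ by a count made
inside the pair, and then test conjectures about the invariant on pairs. In
\cite{KLLS25} they do this for nonconstrained systems on an extraspecial group of
order $p^3$. There they prove that $\alpha$ must vanish, and all the inequalities
they test turn out to hold.

We apply their method to a different invariant, the \emph{fusion number}
$\gamma(B)$ introduced by Sambale \cite{Sam20}. This is the sum of the reciprocals
of the elementary divisors of the Cartan matrices of all $B$-subsections, and it
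is determined by the character table of $G$. For a nilpotent block, the class
equation of $S$ gives $\gamma(B) = 1$. Sambale conjectured that $\gamma(B) > 1$ for
every other block (Conjecture~\ref{conj}). He showed that this would imply Puig's
conjectural characterization of nilpotent blocks by their numbers of Brauer
characters. He proved the conjecture when $B$ is the only block of $G$, for cyclic
defect groups, for symmetric groups, for simple groups of Lie type in defining
characteristic, and for the quasisimple groups in the Atlas
\cite[Proposition~9, Theorem~10]{Sam20}. We know of no later progress.

In this paper we show that the conjecture is false for every prime $p$
(Theorem~\ref{t:main}). For abelian $S$ we define a local quantity
$\gamma(\F,\alpha)$, which is a weighted form of the number $\kk(\F,\alpha)$ of
\cite{KLLS19}. We then choose a pair in which $\alpha$ is nondegenerate and $\F$
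is built from $r$ points and $r$ lines of the projective plane over $\FF_r$, for
an odd prime $r \neq p$. This gives blocks of solvable groups
$\FF_q^{2r} \rtimes r_+^{1+6}$ whose fusion numbers are less than
$7/r + (4r+2)/q$. For example, the group $2^{80} \rtimes 5_+^{1+6}$ so obtained has
a $2$-block with $\gamma(B) < 0.97$. No other positive lower bound can be
substituted for $1$, and there is no gap around $1$: for each $p$, the fusion
numbers of nonnilpotent $p$-blocks are dense in $(0,\infty)$
(Corollary~\ref{c:dense}). Our examples have one simple module, a normal abelian
defect group and an abelian inertial quotient. The algebra structure of such
blocks was studied by Benson and Green \cite{BG04} and by Holloway and Kessar
\cite{HK05}; what is new here is the choice of action and the count.

For abelian defect groups the failure is due entirely to $\alpha$. We show in
Theorem~\ref{t:positive} that the conjecture holds for a block with an abelian
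defect group if $\alpha = 0$, and also for arbitrary $\alpha$ if the inertial
quotient is an elementary abelian $2$-group. This theorem uses the blockwise form
of Alperin's weight conjecture, proved in the recent preprint \cite{Ope26}. The
counterexamples depend neither on that preprint nor on the classification of the
finite simple groups.

\section{The fusion number of a block}

In this section we state the conjecture and give a local formula for the fusion
number. Our notation follows \cite{Nav98} for blocks and \cite{AKO11} for fusion
systems. Let $\OO$ be a sufficiently large complete discrete valuation ring of
characteristic $0$ with residue field $k$, and write $\kk(B)$ for the number of
ordinary irreducible characters in a block $B$ of $kG$.

Choose representatives $(x,b_x)$ for the $G$-conjugacy classes of $B$-subsections,
including $(1,B)$. The direct sum of the Cartan matrices of the blocks $b_x$ is a
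square matrix of size $\kk(B)$. Its elementary divisors
$\varepsilon_1,\dots,\varepsilon_{\kk(B)}$ are powers of $p$, called the
\emph{elementary divisors of $B$}. The fusion number is
\[
\gamma(B) = \frac{1}{\varepsilon_1} + \cdots + \frac{1}{\varepsilon_{\kk(B)}}.
\]

\begin{Conj}[{\cite[Conjecture~8]{Sam20}}]\label{conj}
Every block $B$ satisfies $\gamma(B) \geq 1$, and equality holds if and only if $B$
is nilpotent.
\end{Conj}

The elementary divisors are the orders of the lower defect groups of Brauer and
Olsson \cite{Bra69,Ols80}. We need this in the following form. Let $I_d(G)$ be the
span in $Z(kG)$ of the class sums of those $g \in G$ with $|C_G(g)|_p \leq p^d$.
This is an ideal of $Z(kG)$, and $I_{-1}(G) = 0$.

\begin{Lem}\label{l:basic}
The following hold.
\begin{enumerate}
\item If $B = kGe$ is a block, then the number of elementary divisors of $B$ equal
to $p^d$ is $\dim I_d(G)e/I_{d-1}(G)e$.
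\item If $B_i$ is a block of $kG_i$ for $i = 1,2$, then the block
$B_1 \otimes B_2$ of $k[G_1 \times G_2]$ has fusion number
$\gamma(B_1)\gamma(B_2)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \cite[Proposition~11]{Sam20}, the conjugacy classes of $G$ can be distributed
among the blocks so that two conditions hold. The class sums assigned to $B$,
multiplied by $e$, form a basis of $Z(B)$. The elementary divisors of $B$ are the
numbers $|C_G(g)|_p$ for these classes. Hence $\dim I_d(G)e$ is at least the number
of $i$ with $\varepsilon_i \leq p^d$. Summed over all blocks, both quantities give
$\dim I_d(G)$, so they are equal for each block. This proves (1). The subsections
of $B_1 \otimes B_2$ are pairs of subsections of the factors, and their Cartan
matrices are Kronecker products, which gives (2).
\end{proof}

Now let $S$ be an abelian $p$-group. A saturated fusion system on $S$ has the form
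$\F = \F_S(S \rtimes E)$ for a $p'$-group $E \leq \Aut(S)$. As $S$ is the only
centric subgroup, a compatible family is a single class
$\alpha \in H^2(E,k^\times)$. If $(\F,\alpha)$ comes from a block, then $E$ is the
inertial quotient, and the block is nilpotent precisely when $E = 1$.

Write $\hat y$ for the basis element of the twisted group algebra $k_\alpha E$
indexed by $y \in E$. An element $y$ of a subgroup $J \leq E$ is
\emph{$\alpha$-regular in $J$} if $\hat y$ commutes with $\hat z$ for all
$z \in C_J(y)$. Let $\Reg_\alpha(J)$ be a set of representatives for the
$J$-classes of such elements, and let $E_x$ be the stabilizer of $x \in S$. Define
\begin{equation}\label{e:local}
\gamma(\F,\alpha) = \sum_{x \in S/E}\ \sum_{y \in \Reg_\alpha(E_x)}
\frac{1}{|C_S(y)|},
\end{equation}
where $x$ runs over representatives for the $E$-orbits. The number of terms in
this sum is the quantity $\kk(\F,\alpha)$ of \cite{KLLS19}.

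\begin{Prop}\label{p:normal}
Let $B$ be a block with a normal abelian defect group $S$ and associated pair
$(\F,\alpha)$. Then $\gamma(B) = \gamma(\F,\alpha)$.
\end{Prop}

\begin{proof}
The classes of $B$-subsections correspond to the $E$-orbits on $S$. Fix $x \in S$
and set $J = E_x$. The block $b_x$ has normal defect group $S$, inertial quotient
$J$ and K\"ulshammer--Puig class $\alpha|_J$. By K\"ulshammer's theorem
\cite{Kul85}, it is therefore Morita equivalent to the twisted group algebra of
$S \rtimes J$ defined by this class. (Conventions differ by the inversion of
$\alpha$, which does not affect \eqref{e:local}.) We identify this algebra with
the block of $S \rtimes \hat J$ lying over $\lambda$, where $\hat J$ is a central
extension of $J$ by a cyclic $p'$-group $Z$, and $\lambda \in \Irr(Z)$ is faithful.

The irreducible Brauer characters of this block are the
$\theta \in \Irr(\hat J \mid \lambda)$. The projective cover of $\theta$ is induced
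from $\hat J$, so its Brauer character on $\hat J$ is $\pi\theta$, where
$\pi(g) = |C_S(g)|$. Thus the Cartan matrix represents multiplication by $\pi$ on
the $\OO$-span of $\Irr(\hat J \mid \lambda)$. Since $\hat J$ is a $p'$-group, this
span consists of all $\OO$-valued class functions $f$ with
$f(zg) = \lambda(z)f(g)$ for $z \in Z$ and $g \in \hat J$. It has an $\OO$-basis
indexed by $y \in \Reg_\alpha(J)$, in which the function indexed by $y$ is
supported on the preimage of the class of $y$. Multiplication by $\pi$ is diagonal
in this basis, with entries $|C_S(y)|$. These are therefore the elementary
divisors of the Cartan matrix of $b_x$.
\end{proof}

\section{Compatible families on an elementary abelian inertial quotient}
\label{s:elem}

Throughout this section, $E$ is an elementary abelian $r$-group for a prime
$r \neq p$, acting faithfully on the abelian $p$-group $S$. We turn
\eqref{e:local} into a problem in linear algebra over $\FF_r$.

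Write $E$ additively and set $E^* = \Hom(E,\FF_r)$. Fix $\zeta \in k^\times$ of
order $r$. The class $\alpha$ gives an alternating bilinear form $\omega$ on $E$,
defined by $\hat y \hat z = \zeta^{\omega(y,z)} \hat z \hat y$. By coprime action,
\[
S = C_S(E) \times \prod_{v \in \Sigma} S_v,
\]
where $\Sigma$ is a set of pairwise nonproportional nonzero elements of $E^*$ and
each $S_v$ is a nontrivial $E$-invariant subgroup. An element $y \in E$ centralizes
$S_v$ if $v(y) = 0$, and has no nontrivial fixed point on $S_v$ otherwise. The set
$\Sigma$ spans $E^*$ because the action is faithful. For $x \in S$, let
$\supp(x)$ be the set of $v \in \Sigma$ such that $x$ has a nontrivial component in
$S_v$.

For $T \subseteq \Sigma$ and $y \in E$, put $T_y = \{v \in T \mid v(y) = 0\}$, and
define
\begin{equation}\label{e:c}
c(T) = \sum_{\substack{y \in E \\ \omega(y,-) \in \gen{T_y}}} r^{-\dim \gen{T_y}}.
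\end{equation}
This number does not change if $\omega$ is multiplied by a nonzero scalar.

\begin{Lem}\label{l:average}
We have
\[
\gamma(\F,\alpha) = \frac{1}{|S|} \sum_{x \in S} c(\supp(x)).
\]
\end{Lem}

\begin{proof}
The stabilizer $E_x$ is the annihilator of $\supp(x)$, so the orbit of $x$ has
length $r^{\dim\gen{\supp(x)}}$. As $E$ is abelian, an element $y \in E_x$ is
$\alpha$-regular in $E_x$ if and only if $\omega(y,-)$ vanishes on $E_x$. This says
that $\omega(y,-) \in \gen{\supp(x)}$. Changing the order of summation in
\eqref{e:local} gives
\[
\gamma(\F,\alpha) = \sum_{y \in E} \frac{1}{|C_S(y)|}
\sum_{\substack{x \in C_S(y) \\ \omega(y,-) \in \gen{\supp(x)}}}
r^{-\dim\gen{\supp(x)}}.
\]
Now $C_S(y) = C_S(E) \times \prod_{v \in \Sigma_y} S_v$. The projection of $S$ onto
$C_S(y)$ has fibres of equal size, and it sends an element with support $T$ to one
with support $T_y$. So for each $y$, the average over $C_S(y)$ above is the
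average over $x \in S$ of the contribution of $y$ to $c(\supp(x))$.
\end{proof}

\section{Counterexamples to the conjecture}

When all the $S_v$ are large, almost every element of $S$ has support $\Sigma$. By
Lemma~\ref{l:average}, our task is then to find $\omega$ and $\Sigma$ with
$c(\Sigma) < 1$.

Let $r$ be an odd prime. Take $E = \FF_r^3 \oplus \FF_r^3$ with the nondegenerate
form
\[
\omega\big((a,b),(a',b')\big) = a \cdot b' - a' \cdot b,
\]
and identify $E$ with $E^*$ by $y \mapsto \omega(y,-)$. We regard a nonzero vector
$a$ of the first summand as a point $[a]$ of the projective plane over $\FF_r$, and
a nonzero vector $b$ of the second summand as a line $[b]$. The two are incident
when $a \cdot b = 0$. In the first and second summands respectively, set
\begin{align*}
\PP &= \{(1,\lambda,0) \mid \lambda \in \FF_r^\times\} \cup \{(0,0,1)\},\\
\LL &= \{(0,\mu,1) \mid \mu \in \FF_r^\times\} \cup \{(1,0,1)\},
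\end{align*}
and let $\Sigma = \PP \cup \LL$. Then $|\Sigma| = 2r$. Since $r \geq 3$, each of
$\PP$ and $\LL$ spans its summand. Call a point \emph{multiple} if it lies on at
least two lines of $\LL$, and call a line \emph{multiple} if it contains at least
two points of $\PP$.

\begin{Lem}\label{l:plane}
The following hold.
\begin{enumerate}
\item No point of $\PP$ lies on a line of $\LL$.
\item There are $2(r-1)$ points on no line of $\LL$, there are $r^2-2r+3$ points on
exactly one, and there are $r$ multiple points. The same three numbers count the
lines containing no point, exactly one point, and at least two points of $\PP$.
\item There are exactly $r$ incident pairs consisting of a multiple point and a
multiple line.
\end{enumerate}
\end{Lem}

\begin{proof}
The dot product of a vector in $\PP$ with a vector in $\LL$ is either
$\lambda\mu$ or $1$, which proves (1).

A point $[a_1,a_2,a_3]$ lies on no line of $\LL$ if and only if exactly one of
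$a_2,a_3$ is zero and $a_1 + a_3 \neq 0$. There are $r-1$ such points with
$a_3 = 0$, and $r-1$ with $a_2 = 0$. Similarly, a line $[b_1,b_2,b_3]$ misses $\PP$
if and only if exactly one of $b_1,b_2$ is zero and $b_3 \neq 0$. Again this gives
$2(r-1)$ lines. Intersecting the lines of $\LL$ in pairs, we find that the multiple
points are
\[
[1,0,0] \quad\text{and}\quad [1,\nu,-1] \quad (\nu \in \FF_r^\times).
\]
Joining the points of $\PP$ in pairs, we find that the multiple lines are
\[
[0,0,1] \quad\text{and}\quad [1,\nu',0] \quad (\nu' \in \FF_r^\times).
\]
The plane has $r^2+r+1$ points and as many lines, so (2) follows.

The point $[1,0,0]$ lies on the line $[0,0,1]$ and on no other multiple line. The
point $[1,\nu,-1]$ lies on the multiple line with $\nu' = -\nu^{-1}$ and on no
other. This proves (3).
\end{proof}

\begin{Lem}\label{l:count}
We have $0 \leq c(T) \leq 2 + 1/r$ for all $T \subseteq \Sigma$, and
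\[
c(\Sigma) = \frac{1}{r^6} + \frac{2(r-1)(3r^2-4r+4)}{r^4} + \frac{(r-1)^2}{r^3}
< \frac{7}{r}.
\]
\end{Lem}

\begin{proof}
Fix $T \subseteq \Sigma$ and $y = (a,b) \in E$. Set
\[
\PP(b) = \{v \in T \cap \PP \mid v \cdot b = 0\}, \qquad
\LL(a) = \{v \in T \cap \LL \mid a \cdot v = 0\}.
\]
Then $T_y = \PP(b) \cup \LL(a)$. So $y$ contributes to $c(T)$ if and only if
\begin{equation}\label{e:cond}
a \in \gen{\PP(b)} \quad\text{and}\quad b \in \gen{\LL(a)},
\end{equation}
and its contribution is then $r^{-\dim\gen{\PP(b)} - \dim\gen{\LL(a)}}$.

Consider first the $y$ with $b = 0$. Here $\PP(b) = T \cap \PP$. If this set spans
a space of dimension $m$, then $r^m$ such $y$ satisfy \eqref{e:cond}, and each
contributes at most $r^{-m}$. Their total is thus at most $1$. The same holds for
the $y$ with $a = 0$.

Next suppose that $a$ and $b$ are nonzero and satisfy \eqref{e:cond}. Then
$\PP(b)$ and $\LL(a)$ are nonempty, and $a \cdot b = 0$. If $\PP(b)$ had only one
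element, then $[a]$ would be a point of $\PP$, and $\LL(a)$ would be empty by
Lemma~\ref{l:plane}(1). Hence $|\PP(b)| \geq 2$, and in the same way
$|\LL(a)| \geq 2$. So $([a],[b])$ is one of the $r$ pairs in
Lemma~\ref{l:plane}(3), and both spans in \eqref{e:cond} have dimension $2$. There
are at most $r(r-1)^2$ such $y$, each contributing $r^{-4}$. Their total is less
than $1/r$, and the first assertion follows.

Now take $T = \Sigma$. All $r(r-1)^2$ vectors from the last paragraph satisfy
\eqref{e:cond}. So does every $y = (a,0)$, since $\PP$ spans the first summand. For
$a \neq 0$, the dimension of $\gen{\Sigma_y}$ is $3$, $4$ or $5$ according as $[a]$
lies on no line, one line, or several lines of $\LL$. The vectors $(0,b)$ behave in
the same way, and $y = 0$ gives dimension $6$. Lemma~\ref{l:plane}(2) now yields
Table~\ref{t:count}, and adding up its rows gives the formula for $c(\Sigma)$.
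Finally, the middle term of the formula is at most $6/r - 6/r^2$ and the last term
is less than $1/r$, so $c(\Sigma) < 7/r$.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering
\caption{The vectors $y = (a,b)$ contributing to $c(\Sigma)$. The cases $(a,0)$ and
$(0,b)$ are counted together.}
\label{t:count}
\begin{tabular}{|l|c|c|}
\hline
type of $y$ & number of $y$ & contribution of each \\ \hline
$y = 0$ & $1$ & $r^{-6}$ \\ \hline
a point or line, no incidence with $\Sigma$ & $4(r-1)^2$ & $r^{-3}$ \\ \hline
a point or line, one incidence with $\Sigma$ & $2(r-1)(r^2-2r+3)$ & $r^{-4}$ \\ \hline
a multiple point or multiple line & $2r(r-1)$ & $r^{-5}$ \\ \hline
a multiple point on a multiple line & $r(r-1)^2$ & $r^{-4}$ \\ \hline
\end{tabular}
\end{table}

We now realize this configuration by a block. Suppose that $r \neq p$, let $q > 1$
be a power of $p$ with $q \equiv 1 \pmod r$, and fix $\eta \in \FF_q^\times$ of
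order $r$. Let $S = \bigoplus_{v \in \Sigma} S_v$ with $S_v = \FF_q$, and let
$y \in E$ act on $S_v$ as multiplication by $\eta^{\omega(v,y)}$. This action is
faithful since $\Sigma$ spans $E$. Let $\hat E \cong r_+^{1+6}$ be the extraspecial
group of exponent $r$ with central quotient $E$ and commutator form $\omega$, and
set
\[
G = S \rtimes \hat E.
\]
Then $C_G(S) = S \times Z(\hat E)$, so there is a unique block of $kG$ over each
linear character of $Z(\hat E)$. Let $B_{r,q}$ be the block over a faithful one. It
has defect group $S$ and inertial quotient $E$, and the form attached to its
K\"ulshammer--Puig class is a nonzero multiple of $\omega$.

\begin{Thm}\label{t:main}
With $c(\Sigma)$ as in Lemma~\ref{l:count}, we have
\[
|\gamma(B_{r,q}) - c(\Sigma)| \leq \frac{4r+2}{q}.
\]
In particular, $\gamma(B_{r,q}) < 1$ whenever $r \in \{5,7\}$ and $q \geq 191$.
Conjecture~\ref{conj} is false for every prime $p$.
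\end{Thm}

\begin{proof}
By Proposition~\ref{p:normal} and Lemma~\ref{l:average}, $\gamma(B_{r,q})$ is the
average of $c(\supp(x))$ over $x \in S$. The proportion of $x$ with
$\supp(x) \neq \Sigma$ is at most $2r/q$. All values of $c$ lie between $0$ and
$2 + 1/r$ by Lemma~\ref{l:count}, and the estimate follows.

For $r = 5$ we have $c(\Sigma) = 13801/15625 < 0.8833$ and $22/191 < 0.1152$. For
$r = 7$ we have $c(\Sigma) = 84673/117649 < 0.72$ and $30/191 < 0.16$. This proves
the second assertion. Given $p$, choose $r \in \{5,7\}$ different from $p$. There
are arbitrarily large powers of $p$ congruent to $1$ modulo $r$, so the last
assertion follows.
\end{proof}

Taking $r = 5$ and $q = 2^8$ gives the example in the introduction. The blocks
$B_{r,q}$ do not contradict Puig's conjecture, since $b_x$ has $r$ simple modules
when $|\supp(x)| = 1$.

\begin{Cor}\label{c:dense}
For each prime $p$, the fusion numbers of the nonnilpotent $p$-blocks of solvable
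groups with a normal elementary abelian defect group form a dense subset of
$(0,\infty)$.
\end{Cor}

\begin{proof}
This set of numbers lies in $\mathbb{Z}[1/p]$, and it is closed under
multiplication by Lemma~\ref{l:basic}(2). By Theorem~\ref{t:main} it contains a
number $s < 1$. With $r$ and $q$ as above, it also contains the fusion number of
the unique block of the Frobenius group $\FF_q \rtimes C_r$. By \eqref{e:local}
this number is
\[
t = r - 1 + \frac{1}{q}\Big(1 + \frac{q-1}{r}\Big),
\]
which lies strictly between $r-1$ and $r$. So $t$ is not a power of $p$, and hence
is not a unit of $\mathbb{Z}[1/p]$. Therefore $s^it^j \neq 1$ for all positive
integers $i,j$. It follows that $\log s/\log t$ is a negative irrational number.
By Kronecker's theorem, the numbers $i\log s + j\log t$ with $i,j \geq 1$ are dense
in $\mathbb{R}$.
\end{proof}

\section{Verification of the conjecture in two cases}

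In this section $B$ is any block of $kG$ with an abelian defect group $S$. We use
the following result, which is Alperin's weight conjecture.

\begin{Thm}[{\cite[Theorem~1.1]{Ope26}}]\label{t:awc}
For every block of a finite group, the number of irreducible Brauer characters is
equal to the number of conjugacy classes of weights.
\end{Thm}

Applied to all subsections, this gives $\kk(B) = \kk(\F,\alpha)$; see
\cite[Section~2]{KLLS25}. Our first aim is to deduce the weighted form
$\gamma(B) = \gamma(\F,\alpha)$. This equality would also follow from the isotypy
form of Brou\'e's abelian defect group conjecture. The argument below uses only
Theorem~\ref{t:awc} and the description of lower defect groups by Brauer pairs,
which is due to Brou\'e and Olsson \cite{BO86}.

Fix a maximal $B$-Brauer pair $(S,e_S)$, and for $Q \leq S$ let $(Q,e_Q)$ be the
pair contained in it. Put $H = N_G(S,e_S)$, so that $E = H/C_G(S)$. Since $S$ is
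abelian, the following standard facts hold.
\begin{itemize}
\item The block $e_Q$ of $C_G(Q)$ has $(S,e_S)$ as a maximal Brauer pair.
\item If $Q,Q' \leq S$ and $(Q,e_Q)^g = (Q',e_{Q'})$, then $g \in C_G(Q)H$.
\item The algebra $B' = kHe_S$ is a block with normal defect group $S$ and the same
pair $(\F,\alpha)$ as $B$. Its Brauer pair at $Q \leq S$ is $(Q,e_S)$.
\end{itemize}
In particular, Theorem~\ref{t:awc} gives
\begin{equation}\label{e:k}
\kk(B) = \kk(B').
\end{equation}

\begin{Lem}\label{l:centres}
For each $Q \leq S$, the $kN_E(Q)$-modules $Z(kC_G(Q)e_Q)$ and $Z(kC_H(Q)e_S)$ are
isomorphic.
\end{Lem}

\begin{proof}
Both are modules for the $p'$-group
\[
A = N_E(Q)/C_E(Q) \cong N_G(Q,e_Q)/C_G(Q) \cong N_H(Q)/C_H(Q).
\]
Let $X$ and $X'$ be the sets of ordinary irreducible characters in the blocks
$kC_G(Q)e_Q$ and $kC_H(Q)e_S$. Lifting the centres to $\OO$ shows that the Brauer
characters of the two modules are the permutation characters of $A$ on $X$ and on
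$X'$. So it suffices to show that $|X^J| = |(X')^J|$ for each cyclic $J \leq A$.

Let $G_J$ be the preimage of $J$ in $N_G(Q,e_Q)$, and put $H_J = H \cap G_J$. As
$Q$ is normal in $G_J$, every central idempotent of $kG_J$ lies in $kC_G(Q)$.
Hence $e_Q$ is a block of $G_J$. It has maximal Brauer pair $(S,e_S)$, whose
normalizer in $G_J$ is $H_J$. By \eqref{e:k} applied to this block,
$\kk(kG_Je_Q) = \kk(kH_Je_S)$. Since $J$ is cyclic, Clifford theory gives
\[
|J|\,\kk(kG_Je_Q) = \sum_{\theta \in X} |J_\theta|^2
= \sum_{g,h \in J} |X^{\gen{g,h}}|,
\]
and likewise for $H_J$ and $X'$. By induction on $|J|$, the terms with
$\gen{g,h} \neq J$ agree for $X$ and $X'$. Some pair $(g,h)$ generates $J$, so
$|X^J| = |(X')^J|$.
\end{proof}

\begin{Prop}\label{p:abelian}
The blocks $B$ and $B'$ have the same elementary divisors. In particular,
$\gamma(B) = \gamma(\F,\alpha)$.
\end{Prop}

\begin{proof}
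For a $B$-Brauer pair $(R,f)$, set
$M(R,f) = \Tr_R^{C_G(R)}(kC_G(R)f)$, a subspace of $Z(kC_G(R)f)$. Write
$M_R = M(R,e_R)$ for $R \leq S$. The group $E$ acts on $\bigoplus_{R \leq S} M_R$,
and $C_E(R)$ acts trivially on $M_R$. Fix $Q \leq S$ and put $C = C_G(Q)$. We claim
that for each $d$ there is an isomorphism of $kN_E(Q)$-modules
\begin{equation}\label{e:graded}
I_d(C)e_Q/I_{d-1}(C)e_Q \;\cong\;
\Big(\bigoplus_{\substack{Q \leq R \leq S \\ |R| = p^d}} M_R\Big)^{C_E(Q)}.
\end{equation}

Every conjugacy class of $C$ has defect groups containing the central subgroup
$Q$. Let $R$ be a subgroup of $C$ of order $p^d$ containing $Q$, so that
$C_C(R) = C_G(R)$. The Brauer map $\Br_R$ kills the class sums in $I_d(C)$ that do
not have defect group $R$. It sends the others to a basis of
$\Tr_R^{N_C(R)}(kC_G(R))$; see \cite[Chapter~4]{Nav98}. Moreover, $\Br_R(e_Q)$ is
the sum of the blocks $f$ of $C_G(R)$ with $(Q,e_Q) \leq (R,f)$. For such $f$ the
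quotient $N_C(R,f)/C_G(R)$ is a $p'$-group, and so
\[
\Tr_R^{N_C(R,f)}(kC_G(R)f) = M(R,f)^{N_C(R,f)}.
\]
The Brauer maps therefore identify the left side of \eqref{e:graded} with the
$C$-fixed points of $\bigoplus M(R,f)$, where the sum is over all $B$-Brauer pairs
$(R,f) \geq (Q,e_Q)$ with $|R| = p^d$. This identification commutes with the action
of $N_H(Q)$. Each of these pairs is $C$-conjugate to some $(R,e_R)$ with
$Q \leq R \leq S$. An element of $C$ taking one such pair $(R,e_R)$ to another lies
in $C_G(R)C_H(Q)$. So projection onto the summands $M_R$ gives \eqref{e:graded}.

Since $E$ is a $p'$-group, we may sum \eqref{e:graded} over $d$ to obtain
\begin{equation}\label{e:recursion}
Z(kC_G(Q)e_Q) \;\cong\; M_Q \oplus
\Big(\bigoplus_{Q < R \leq S} M_R\Big)^{C_E(Q)}
\end{equation}
as $kN_E(Q)$-modules. The same formulas hold for $B'$, with modules $M'_R$ say.

We show that $M_Q \cong M'_Q$ as $kN_E(Q)$-modules, by induction on $|S:Q|$. The
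module $\bigoplus_{Q < R \leq S} M_R$ is a direct sum of modules induced to
$N_E(Q)$ from the $k[N_E(Q) \cap N_E(R)]$-modules $M_R$. By induction it is
isomorphic to its counterpart for $B'$. The left side of \eqref{e:recursion} is the
same for $B$ and $B'$ by Lemma~\ref{l:centres}, so $M_Q \cong M'_Q$.

Now take $Q = 1$ in \eqref{e:graded}. By Lemma~\ref{l:basic}(1), each $p^d$ occurs
equally often as an elementary divisor of $B$ and of $B'$. The last assertion
follows from Proposition~\ref{p:normal}.
\end{proof}

The next lemma shows that the prime $r = 2$ cannot give a counterexample in the
setting of Section~\ref{s:elem}. It rests on the fact that the diagonal of a
symmetric matrix over $\FF_2$ lies in its column space, which is familiar from
Sutner's all-ones theorem \cite{Sut89}.

\begin{Lem}\label{l:two}
In the notation of Section~\ref{s:elem}, suppose that $r = 2$. Then $c(T) \geq 1$
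for all $T \subseteq \Sigma$, and $c(\Sigma) > 1$ if $E \neq 0$.
\end{Lem}

\begin{proof}
The contribution of $y$ to $c(T)$ is the proportion of subsets $U \subseteq T$ for
which $\omega(y,-) = \sum_{v \in U_y} v$. The right side of this equation is
$\sum_{v \in U}(1 + v(y))v$. So $c(T)$ is the average, over $U \subseteq T$, of the
number of solutions $y$ of $\beta_U(y,-) = \delta_U$, where
\[
\beta_U(y,z) = \omega(y,z) + \sum_{v \in U} v(y)v(z), \qquad
\delta_U = \sum_{v \in U} v.
\]
The form $\beta_U$ is symmetric, and $\delta_U(z) = \beta_U(z,z)$ for all $z$. Thus
$\delta_U$ vanishes on the radical of $\beta_U$. The equation is therefore
solvable, and its number of solutions is the order of that radical. This proves
$c(T) \geq 1$.

Suppose that $E \neq 0$. It remains to find $U \subseteq \Sigma$ with $\beta_U$
degenerate. If $\omega$ is degenerate, take $U = \varnothing$. Otherwise, as
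$\Sigma$ spans $E^*$, there are $v = \omega(a,-)$ and $v' = \omega(a',-)$ in
$\Sigma$ with $\omega(a,a') = 1$. Then $a + a'$ is a nonzero element of the radical
of $\beta_{\{v,v'\}}$.
\end{proof}

\begin{Thm}\label{t:positive}
Let $B$ be a block with an abelian defect group, inertial quotient $E$ and
K\"ulshammer--Puig class $\alpha$. Suppose that $\alpha = 0$, or that $E$ is an
elementary abelian $2$-group. Then Conjecture~\ref{conj} holds for $B$. In
particular, it holds for the principal block of every finite group with abelian
Sylow $p$-subgroups.
\end{Thm}

\begin{proof}
By Proposition~\ref{p:abelian} we have $\gamma(B) = \gamma(\F,\alpha)$. If $B$ is
nilpotent, then $E = 1$ and \eqref{e:local} equals $1$. So assume that $E \neq 1$.

If $\alpha = 0$, then the elements $xy$ indexed by the terms of \eqref{e:local}
represent the conjugacy classes of $S \rtimes E$. The centralizer of $xy$ has order
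$|C_S(y)|\,|C_{E_x}(y)|$. By the class equation,
\[
\gamma(\F,0) \geq \sum_{x,y} \frac{1}{|C_S(y)|\,|C_{E_x}(y)|} = 1,
\]
and the term of the identity class makes the inequality strict. If $E$ is an
elementary abelian $2$-group, then $\gamma(\F,\alpha) > 1$ by
Lemmas~\ref{l:average} and \ref{l:two}, since some element of $S$ has support
$\Sigma$. Finally, the K\"ulshammer--Puig class of a principal block is trivial.
\end{proof}

\begin{Rem}
Two weaker forms of Conjecture~\ref{conj} are not decided here. We do not know
whether it holds for all principal blocks. Also, although Corollary~\ref{c:dense}
gives nonnilpotent blocks with fusion numbers arbitrarily close to $1$ on either
side, we do not know whether one can have fusion number exactly $1$.
\end{Rem}

\end{document}
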